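# Statistical Alignment on Thorne–Kishino–Felsenstein Trees: An Approximation Scheme and a Matching Limit on Its Running Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Statistical alignment asks for the probability of unaligned sequences at the leaves of a phylogeny, summed over all alignments and all ancestral sequences. For the Thorne–Kishino–Felsenstein model (TKF91), the known algorithms with guarantees take time exponential in the number $n$ of sequences. We give a deterministic polynomial-time approximation scheme for the negative log likelihood on binary trees with bounded rates and branch lengths. The scheme evaluates the likelihood when the supplied lengths are within a constant ratio of one another. It also fits the lengths by maximum likelihood, with no condition on their ratios. Its running time is $N^{2^{O(1/\varepsilon)}}$ on inputs of length $N$, and the guarantee survives conditioning on one observed sequence. We then prove that approximating this conditional loss within $1+c/\ln n$ is NP-hard, both for evaluation and for fitting. The doubly exponential dependence on $1/\varepsilon$ is therefore necessary under the Exponential Time Hypothesis. The same lower bound holds for classical tree alignment under edit distance.

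## 1. Introduction

Most phylogenetic likelihood calculations start from an alignment and treat it as data. Thorne, Kishino, and Felsenstein [1] removed this step by modeling insertions and deletions together with substitutions. Their model assigns a probability to the unaligned sequences themselves. Computing that probability on a tree, and maximizing it over the branch lengths, are the basic problems of **statistical alignment**.

Two sequences can be handled by a quadratic dynamic program [1]. Recursions for more sequences appeared in [2–4], and the algorithm of Lunter, Miklós, Song, and Hein [4] uses $O(2^n\ell^n)$ operations for $n$ sequences of length $\ell$. This cost has led to Markov chain methods [5] and to substitute models [6], and it remains an obstacle in practice [7]. To our knowledge, no polynomial-time algorithm with a worst-case approximation guarantee was known for either problem.

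In TKF91, each residue is deleted at rate $\mu$, and a residue with letter $a$ changes to $b$ at rate $q_{ab}$. Letter $a$ is inserted at rate $\lambda_a$ in each gap, including the two ends of the sequence. Put $\lambda=\sum_a\lambda_a$. The model is reversible: $\lambda_aq_{ab}=\lambda_bq_{ba}$. We fix an alphabet $\Sigma$ with at least two letters and a constant $\Gamma\ge2$. The rates and the branch lengths $t_e$ are assumed to satisfy

$$
\mu,\lambda_a,q_{ab}\in[1/\Gamma,\Gamma],\qquad 0<\mu-\lambda\le\tfrac12,\qquad 0\le t_e\le1. \tag{1}
$$

Thus the unit of time is the longest permitted branch. Every fixed model with positive rates satisfies (1) for a suitable unit. The customary choice $\lambda/\mu=\ell/(\ell+1)$ makes the middle condition automatic for long sequences. In that case a branch may carry any constant number of expected changes per site.

Let $L(t)$ be the negative log likelihood, let $\pi$ be the stationary distribution, and let $z_r$ be the sequence at any chosen leaf $r$. Define the **conditional loss**

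$$
F(t)=L(t)+\ln\pi(z_r),\qquad F^\star=\inf_{t\in[0,1]^E}F(t).
$$

This is the negative log probability of the other sequences given $z_r$. For closely related sequences, $F$ is much smaller than $L$. A relative guarantee for $F$ implies the same guarantee for $L$.

### 1.1. Main results

The input consists of a binary tree with $n$ leaves, arbitrary leaf sequences, and rational parameters satisfying (1). Its bit length is $N$, and $0<\varepsilon\le1$.

**Theorem 1 (PTAS for evaluation).** Given positive branch lengths with $\max_et_e\le R\min_et_e$, a deterministic algorithm computes a number $\widehat F$ with

$$
F(t)\le\widehat F\le(1+\varepsilon)F(t)
$$

in time $N^{(2R)^{O(1/\varepsilon)}}$.

**Theorem 2 (PTAS for maximum likelihood).** A deterministic algorithm computes rational lengths $\widehat t\in[0,1]^E$ and a number $\widehat F$ with

$$
F(\widehat t\,)\le\widehat F\le(1+\varepsilon)F^\star
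$$

in time $N^{2^{O(1/\varepsilon)}}$.

The next result shows that the form of these running times cannot be improved. It also covers **tree alignment**, which chooses ancestral sequences to minimize the total edit distance over the edges.

**Theorem 3 (Hardness of finer approximation).** Fix any rates satisfying (1) on an alphabet with at least three letters. For some $c>0$, it is NP-hard to approximate each of the following values within a factor $1+c/\ln n$:

1. $F(t)$, even when every branch has length $1/|z_r|$;
2. $F^\star$, with or without the upper bound on branch lengths;
3. the optimal cost of tree alignment on a binary tree under unit-cost edit distance.

Under the Exponential Time Hypothesis (ETH), none of them has a $(1+\varepsilon)$-approximation in time $N^{2^{o(1/\varepsilon)}}$. The likelihood itself is NP-hard to approximate within a factor $\exp(N^c)$.

In particular, $L$ has no fully polynomial approximation scheme unless $P=NP$. The likelihood has no fully polynomial randomized approximation scheme unless $RP=NP$.

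### 1.2. Related work

Table 1 compares these results with earlier guarantees.

**Table 1. Algorithms and hardness on binary trees.** A dash means that we know of no earlier polynomial-time guarantee.

| Problem | Earlier results | This paper |
|---|---|---|
| TKF91, lengths supplied | Exact in $O(2^n\ell^n)$ operations [4] | **PTAS for bounded $R$; NP-hard within $1+c/\ln n$** |
| TKF91, lengths fitted | – | **PTAS; NP-hard within $1+c/\ln n$** |
| TKF91, topology fitted | – | **Constant factor** (Appendix B) |
| Tree alignment | PTAS [8–10]; exactly NP-hard [11] | **NP-hard within $1+c/\ln n$** |

Wang, Jiang, and Lawler [8] obtained a PTAS for tree alignment by placing observed sequences at periodically spaced depths. Later work reduced its running time [9, 10], but the exponent remained exponential in $1/\varepsilon$. Theorem 3 shows that this is unavoidable under ETH. Elias [11] proved exact NP-hardness of tree alignment. That result transfers to likelihood evaluation when branches are exponentially short, but it does not address fitted lengths.

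Elias and Tuller [12] used the decomposition of [8] for ancestral maximum likelihood. Foroughmand-Araabi and Goliaei [13] extended it to the summed likelihood of a given alignment under symmetric substitution models. They bound the posterior entropy of the ancestors by the loss, and they pay for replacing an ancestor by composing channels. Lemma 7 follows their argument. Their entropy bound needs doubly stochastic transition matrices, which TKF91 does not have, and their replacement step changes the edge parameters. Lemmas 5 and 6 supply the estimates needed here.

The averaging over descending paths in Lemma 6 is related to the averaging over liftings in [9]. Our reduction pads the sequences so that likelihood resembles parsimony, a device used for aligned data by Roch [14].

### 1.3. Proof overview

The conditional loss is the relative entropy of the posterior with respect to the prior, so it splits into nonnegative contributions from the edges. We charge the uncertainty of an ancestor to a path leading to a nearby leaf. An ancestor with no nearby leaf is charged through its length, which we control by comparing binary branching with the decay of sequence length. This bounds the total posterior entropy by $O(F)$.

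To replace an ancestor by an observed sequence, we replay a path to a leaf at geometrically increasing speed. The replay fits inside one branch, so supplied lengths need not change. Making these replacements at every $h$-th depth costs $O(F/h)$ and leaves components of bounded size.

The lower bound reduces from Vertex Cover. Each graph edge becomes a pair of sibling leaves whose parent should carry a mark for at least one endpoint. Each graph vertex links its marks through $O(\ln n)$ levels of the tree. All but $O(n)$ events of an optimal history can be described with a constant number of bits each. Summing over histories therefore cannot erase the gap.

## 2. Model and notation

Let $T=(V,E)$ have $n\ge2$ leaves, with every internal vertex of degree three. Leaf $v$ carries the sequence $z_v$. Orient the edges away from the leaf $r$, so that each internal vertex has two children. In an edge $e=uv$, the parent is $u$.

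For a sequence $x$, put $\|x\|=|x|+1$. Write $\operatorname{ed}$ for unit-cost edit distance. An **event** is an insertion, deletion, or substitution, and a **history** lists the events on every edge with their times. A **residue** keeps its identity under substitution and at branchings. The total event rate at $x$ is at most $\Lambda\|x\|$, where $\Lambda=2|\Sigma|\Gamma$.

Let $P_\tau(x,y)$ be the transition probability over time $\tau$, and define the **transition loss**

$$
\varphi_\tau(x,y)=-\ln P_\tau(x,y).
$$

Keeping one term of the Chapman–Kolmogorov equation gives

$$
\varphi_{\tau+\tau'}(x,y)\le\varphi_\tau(x,w)+\varphi_{\tau'}(w,y). \tag{2}
$$

The process is reversible with respect to $\pi(x)=(1-\lambda/\mu)\prod_i(\lambda_{x_i}/\mu)$. Hence

$$
e^{-F(t)}=\sum_x\prod_{uv\in E}P_{t_{uv}}(x_u,x_v), \tag{3}
$$

where $x$ ranges over labelings of $V$ by sequences that agree with the leaves.

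Logarithms are natural, and $H$ denotes entropy. The positive constants $c,C$ depend only on $|\Sigma|$ and $\Gamma$, and may change between occurrences. We use the variational inequality

$$
-\ln\sum_uw(u)\le\mathbb E[-\ln w(U)]-H(U), \tag{4}
$$

valid for nonnegative weights $w$ and any discrete random variable $U$ of finite entropy.

## 3. The approximation scheme

We first collect estimates for one edge. We then bound the posterior entropy, prescribe a sparse set of ancestors, and optimize the resulting components.

### 3.1. Estimates on one edge

Let $\nu_\tau(x,y)$ be the expected number of events during time $\tau$, conditional on the endpoints $x,y$. Note that $\operatorname{ed}(x,y)\le\nu_\tau(x,y)$.

**Lemma 4 (Transition loss).** For some constant $\theta>0$, the following hold whenever $0\le\tau\le2$ and $P_\tau(x,y)>0$.

- (a) $\tau\|x\|+\nu_\tau(x,y)\le C\varphi_\tau(x,y)$.
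- (b) $\varphi_\tau(y,x)\le C\varphi_\tau(x,y)$.
- (c) $\varphi_{\alpha\tau}(x,y)\le C(1+\ln(1/\alpha))\,\varphi_\tau(x,y)$ for $0<\alpha\le1$.
- (d) $\varphi_{\tau+\delta}(x,y)\le\varphi_\tau(x,y)+\Lambda\delta\|x\|$ for $\delta\ge0$.
- (e) $\sum_wP_\tau(x,w)e^{-\theta\|w\|}\le e^{-0.55\,\theta\|x\|}$ if $\tau\le1$.

**Proof.** The case $\tau=0$ is immediate, so let $\tau>0$.

(a) Every entry of the substitution matrix for time $\tau$ is at least $c\tau$. Since $|\Sigma|\ge2$, every entry is also at most $1-c\tau$. Given all insertions and deletions, the final letters are independent. The original residues survive independently with probability $e^{-\mu\tau}$, so

$$
P_\tau(x,y)\le(1-c\tau e^{-\mu\tau})^{|x|}.
$$

If $x$ is empty, the final sequence is empty with probability at least $c$ and nonempty with probability at least $c\tau$. In both cases, $\varphi_\tau(x,y)\ge c\tau\|x\|$.

Let $K$ count the events. After $j$ events, the total rate is at most $\Lambda(\|x\|+j)$. Thus $K$ is dominated by the number of births in a rate-$\Lambda$ Yule process with $\|x\|$ founders. For small constant $\theta$,

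$$
\mathbb E\,e^{\theta K}\le\bigl[1-(e^{\Lambda\tau}-1)(e^\theta-1)\bigr]^{-\|x\|}\le e^{\tau\|x\|}.
$$

By Jensen's inequality, the left side is at least $P_\tau(x,y)e^{\theta\nu_\tau(x,y)}$. Therefore $\theta\nu_\tau(x,y)\le\varphi_\tau(x,y)+\tau\|x\|$.

(b) One edit changes $\ln\pi$ by at most $2\ln\Gamma$. Reversibility gives $\varphi_\tau(y,x)\le\varphi_\tau(x,y)+2\operatorname{ed}(x,y)\ln\Gamma$. Apply (a).

(c) The density of a history is the product of its event rates times the exponential of minus the integrated total rate. Multiplying all times by $\alpha$ increases the exponential factor and has Jacobian $\alpha^K$. Jensen's inequality gives $P_{\alpha\tau}(x,y)\ge P_\tau(x,y)\alpha^{\nu_\tau(x,y)}$. Apply (a).

(d) The sequence $x$ has no event during time $\delta$ with probability at least $e^{-\Lambda\delta\|x\|}$. Apply (2).

(e) Regard an inserted residue as a child of its left neighbor, when it has one. The families of the original residues are independent linear birth–death processes. The size $B$ of one family has bounded second moment and mean $e^{(\lambda-\mu)\tau}\ge e^{-1/2}>0.6$. For small $\theta$,

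$$
\mathbb E\,e^{-\theta B}\le1-0.6\,\theta+C\theta^2\le e^{-0.55\,\theta}.
$$

Finally, $\|w\|$ is at least one plus the sum of the $|x|$ family sizes. $\square$

### 3.2. Posterior entropy

Fix $t$ with $F=F(t)<\infty$. Let $X=(X_v)_{v\in V}$ have the posterior distribution given the leaves. For a vertex $v$ and an edge $e=uv$, put

$$
a_v=\mathbb E\|X_v\|,\qquad \overline\varphi_e=\mathbb E\,\varphi_{t_e}(X_u,X_v).
$$

The posterior is at most $e^F$ times the prior given $z_r$, so each $a_v$ is finite. Comparison with the distribution $x\mapsto2^{-\|x\|}|\Sigma|^{-|x|}$ gives

$$
H(X_v)\le Ca_v. \tag{5}
$$

Taking the expected logarithm of the posterior probability in (3) gives

$$
F=\sum_e\overline\varphi_e-H(X). \tag{6}
$$

**Lemma 5 (Posterior entropy and activity).** Each of the following is at most $CF$:

$$
\sum_vH(X_v),\qquad \sum_e\overline\varphi_e,\qquad \sum_{uv\in E}t_{uv}a_u,\qquad \max_v\bigl|a_v-\|z_r\|\bigr|.
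$$

The posterior expected number of events on the whole tree is also at most $CF$.

**Proof.** The relative entropy of the posterior with respect to the prior given $z_r$ equals $F$. Both distributions are Markov on the tree. The chain rule therefore gives $F=\sum_ef_e$, where

$$
f_{uv}=\mathbb E\,D_{\rm KL}\bigl(\operatorname{Law}(X_v\mid X_u)\,\Vert\,P_{t_{uv}}(X_u,\cdot)\bigr)\ge0.
$$

Call an internal vertex **deep** if every descendant leaf is at time distance greater than one. At each other internal vertex, choose a child edge leading toward a nearest descendant leaf. That child is not deep.

Every unchosen edge starts a **strand**, which continues along chosen edges as far as possible. The strands are edge-disjoint. Every internal vertex starts a strand, and every deep vertex starts two. Let $f_\sigma$ be the sum of $f_e$ over a strand $\sigma$, and let $u$ be its first vertex. There are two cases.

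Suppose $\sigma$ ends at a leaf $w$. Its duration $\tau$ is then at most two. Under the posterior its endpoint is always $z_w$, so data processing gives $f_\sigma\ge\mathbb E\,\varphi_\tau(X_u,z_w)$. Lemma 4(a,b) yields

$$
\tau a_u\le Cf_\sigma,\qquad H(X_u)\le\mathbb E\,\varphi_\tau(z_w,X_u)\le Cf_\sigma. \tag{7}
$$

Otherwise $\sigma$ is a single edge ending at a deep vertex $v$. Apply $\mathbb E_Qg\le D_{\rm KL}(Q\Vert P)+\ln\mathbb E_Pe^g$ conditionally on $X_u$, with $g(y)=-\theta\|y\|$. Lemma 4(e) gives

$$
0.55\,a_u\le a_v+f_\sigma/\theta. \tag{8}
$$

Now sum over the two strands leaving each deep vertex. Such a strand has $\tau>1$ if it ends at a leaf. Equations (7) and (8) give

$$
1.1\sum_{u\text{ deep}}a_u\le\sum_{v\text{ deep}}a_v+CF.
$$

Hence the sum of $a_v$ over deep vertices is at most $CF$.

For each internal vertex $u$, take one strand starting there. If it ends at a leaf, bound $H(X_u)$ by (7). If it ends at a deep vertex $v$, then (5) and (8) give $H(X_u)\le C(a_v+f_\sigma)$. Summation proves the entropy bound.

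Equation (6) and subadditivity of entropy now bound $\sum_e\overline\varphi_e$. Lemma 4(a) then bounds $\sum t_{uv}a_u$ and the expected number of events. The remaining bound follows because an event changes the length by at most one. $\square$

### 3.3. Short routes to observed sequences

**Lemma 6 (Compressed paths).** Let $0<\alpha\le1/2$. Each internal vertex $v$ can be assigned an observed sequence $y_v$ and a time $0\le\tau_v\le\alpha\max_et_e$ such that

$$
\beta_v:=\mathbb E\bigl[\varphi_{\tau_v}(X_v,y_v)+\varphi_{\tau_v}(y_v,X_v)\bigr]
\quad\text{satisfies}\quad
\sum_v\beta_v\le C\ln(1/\alpha)\,F.
$$

**Proof.** Among the descending paths $e_1,e_2,\ldots$ from $v$ to a leaf, choose one minimizing $W_v=\sum_jj\,\overline\varphi_{e_j}$. A path chosen by fair coin flips uses a given edge at level $j$ below $v$ with probability $2^{-j}$. Consequently,

$$
\sum_vW_v\le\sum_e\overline\varphi_e\sum_{j\ge1}j2^{-j}\le CF.
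$$

Let $y_v$ be the sequence at the end of the chosen path, and put $\tau_v=\alpha\sum_j2^{-j}t_{e_j}$. Apply (2) along the path, allotting time $\alpha2^{-j}t_{e_j}$ to its $j$-th edge. Lemma 4(c) gives

$$
\mathbb E\,\varphi_{\tau_v}(X_v,y_v)\le C\sum_j\bigl(1+\ln(2^j/\alpha)\bigr)\overline\varphi_{e_j}\le C\ln(1/\alpha)W_v.
$$

Lemma 4(b) bounds the reverse transition. $\square$

### 3.4. Prescribing one depth class

Fix an integer $h\ge2$. Let $S_j$ contain the internal vertices whose depth, counted in edges, is congruent to $j$ modulo $h$. For prescribed sequences $y=(y_v)_{v\in S_j}$, define the **restricted loss** $G_j(t;y)$ by keeping only the terms of (3) with $x_v=y_v$ on $S_j$. Thus $F(t)\le G_j(t;y)$.

**Lemma 7 (Cost of restriction).** In each statement below, $y$ can be chosen to consist of observed sequences.

1. If $\max_et_e\le R\min_et_e$, then some $j,y$ satisfy $G_j(t;y)\le(1+C\ln(2R)/h)F(t)$.
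2. For every $t$, some $j,y$ and $t'\in[0,1]^E$ satisfy $G_j(t';y)\le(1+C/h)F(t)$.

**Proof.** Fix $j$. No edge has both endpoints in $S_j$.

For the first statement, use Lemma 6 with $\alpha=1/(2R)$ and put $t'=t$. For the second, use $\alpha=1/2$. Put $t'_e=t_e/2+\tau_v$ when $e$ meets $v\in S_j$, and leave the other lengths unchanged. In both cases $t'\in[0,1]^E$, and an edge meeting $v\in S_j$ satisfies

$$
t_e/2\le t'_e-\tau_v\le t_e.
$$

Replace $X_v$ by $y_v$ for all $v\in S_j$. On an edge meeting $v$, spend time $\tau_v$ between $y_v$ and $X_v$, and spend the remaining time on the original transition. By (2) and Lemma 4(c), the expected loss of this edge is at most $\beta_v+C\overline\varphi_e$.

Apply (4) to the sum defining $G_j$, with $U$ the posterior sequences at the unprescribed vertices. Their entropy is at least $H(X)-\sum_{v\in S_j}H(X_v)$. Using (6),

$$
G_j(t';y)\le F+\sum_{v\in S_j}\Bigl(H(X_v)+3\beta_v+C\sum_{e\ni v}\overline\varphi_e\Bigr).
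$$

The sets $S_j$ partition the internal vertices. Average over $j$ and apply Lemmas 5 and 6. $\square$

### 3.5. Dynamic programming

Cut the tree at every vertex of $S_j$, making that vertex a leaf of each of its three incident components. A component $K$ has height at most $h$ and at most $2^h$ vertices. Once $y$ is prescribed, $K$ is itself a statistical alignment instance, rooted at its upper leaf. If $F_K$ denotes its conditional loss, then $G_j=\sum_KF_K$.

Let $B_K$ be the set of lower leaves of $K$ that belong to $S_j$. Let $\mathrm{OPT}(K,x)$ be the least total loss of $K$ and all components below it, given the upper sequence $x$. Then

$$
\mathrm{OPT}(K,x)=\min_{(y_w)_{w\in B_K}}\Bigl[F_K(x,y)+\sum_{w\in B_K}\ \sum_{K'\text{ rooted at }w}\mathrm{OPT}(K',y_w)\Bigr], \tag{9}
$$

where each $y_w$ ranges over the $n$ observed sequences. When fitting, also minimize $F_K$ over branch lengths in the grid $\{\delta,2\delta,\ldots,1\}$.

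The algorithm solves (9) from the leaves upward for every $j$. It returns the least root value and, when fitting, the lengths that attain it. Appendix A computes each $F_K$ from above to additive error $\eta$, in time polynomial in $\log(1/\eta)$.

### 3.6. Accuracy and running time

**Proof of Theorem 1.** Take $h=\lceil C\ln(2R)/\varepsilon\rceil$ with $C$ large. Every restricted loss is at least $F(t)$. By Lemma 7, the least one is at most $(1+\varepsilon/2)F(t)$.

Lemma 5 gives $F(t)\ge c\max_et_e$. Polynomially many bits of precision therefore keep the total numerical error below $\varepsilon F(t)/2$. A component has at most $n^{2^h}$ boundary labelings, and each takes time $N^{O(2^h)}$ to evaluate. This gives the stated bound. $\square$

**Proof of Theorem 2.** If all sequences are equal, return $t=0$ and $\widehat F=0$. Otherwise every compatible history contains an event, so Lemma 5 gives $F^\star\ge c$.

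Choose $t$ with $F(t)\le(1+\varepsilon/10)F^\star$, and take $h=\lceil C/\varepsilon\rceil$. Lemma 7 gives a restricted solution with loss $G\le(1+\varepsilon/10)F(t)$. Round its lengths up to the grid.

To bound the rounding cost, apply (4) in each component, using its posterior before rounding. Lemmas 4(d) and 5 show that $F_K$ increases by at most $C\delta|E(K)|(N+F_K)$. The total increase is at most $C\delta N(N+G)$. Since $G\ge c$, taking $1/\delta=\lceil C'N^2/\varepsilon\rceil$ for a large constant $C'$ makes this at most $\varepsilon G/10$.

Allow a further factor $1+\varepsilon/10$ for numerical error. The output satisfies

$$
F(\widehat t\,)\le\widehat F\le(1+\varepsilon/10)^4F^\star\le(1+\varepsilon)F^\star.
$$

Each component has at most $(n/\delta)^{2^h}$ choices of labels and lengths, so the total time is $N^{2^{O(1/\varepsilon)}}$. $\square$

## 4. Hardness of finer approximation

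We construct one instance for all three parts of Theorem 3. We first find its minimum number of events and then estimate the sum over its histories.

The starting point is the gap for bounded-degree Vertex Cover [15]. There are constants $\Delta$ and $\gamma>0$ with the following property. Given an integer $\kappa_0\le m$ and a graph with $m$ vertices and maximum degree at most $\Delta$, it is NP-hard to distinguish

$$
\kappa\le\kappa_0\qquad\text{from}\qquad\kappa\ge\kappa_0+\gamma m, \tag{10}
$$

where $\kappa$ is the minimum size of a vertex cover.

Fix an integer $A\ge15$, to be chosen later. Constants in this section may depend on $\Delta$, but not on $A$. We assume that $m$ is large in terms of $A$.

### 4.1. The tree and the sequences

Number the graph vertices $1,\ldots,m$, and greedily give the edges a proper coloring with $2\Delta$ colors. Complete each color class to a partition of the vertices by adding singletons. Call the edges and singletons of these partitions **blocks**.

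For each color, take a balanced rooted binary tree whose leaves correspond to its blocks. Call all vertices of these trees **forks**. Let $I_s$ be the union of the blocks at or below the fork $s$. Complete the phylogeny as follows.

- Give the fork of each block $g$ two children: a **blank leaf** and a vertex $p_g$. Give $p_g$ two leaf children $g'$ and $g''$. These last two edges form the **cherry** of $g$.
- Immediately above every fork $s$, insert a vertex $s^+$ with a pendant **guide leaf** $d_s$.
- Join the leaf $r$ to the topmost vertices $s^+$ of all colors by any binary tree.

```
           |
           s+ ----- d_s
           |
           s
         /   \
     blank    p_g
             /   \
           g'     g''
```

**Figure 1.** The fork $s$ of a block $g$. A higher fork has the same guide structure, and its children are the vertices inserted above the next two forks.

The tree has $n=\Theta(m)$ leaves. Put

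$$
D=m^2,\qquad M=10m^A.
$$

Use three letters $0,1,2$, and start from the string $(01)^{M/2}$. For $1\le i<M/(10D)$, **mark $i$** is the letter $2$ written in place of the $0$ at position $10Di+1$. Marks with $i>m$ are **padding marks**. The leaf sequences are these.

- The sequence $z_r$ has all padding marks and no others. Blank leaves also carry $z_r$.
- The guide $d_s$ carries $z_r$ with the marks in $I_s$ added.
- The leaf $g'$ carries $z_r$ with the marks in $g$ added.
- If $g$ is a singleton, then $g''$ carries $z_r$.
- If $g=\{i,j\}$ with $i<j$, form the sequence of $g''$ by deleting the first two letters of $z_r$ and then writing $2$ at positions $10Di-1$ and $10Dj+1$. Call these its marks $i$ and $j$.

Define

$$
k_0=\sum_s|I_s|,\qquad k_1=4\,\#\{\text{graph edges}\}+\#\{\text{singletons}\},\qquad k^\star=k_0+k_1+\kappa.
$$

Balance gives $k_0=O(m\ln m)$, while $k^\star-k_0=O(m)$.

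### 4.2. A history from a vertex cover

**Lemma 8 (Cover history).** Some history produces the leaves with $k^\star$ events. It has no insertions, and no residue has two events on one edge. For each fork $s$, exactly $|I_s|$ events lie on the guide edge of $s$ and its two child edges.

**Proof.** Fix a minimum vertex cover. If $i$ is outside the cover, create mark $i$ on the guide edge of every fork with $i\in I_s$. If $i$ is in the cover, create it once on the edge leaving $r$. Then, at every fork with $i\in I_s$, erase it on the child edge that does not lead toward a cherry whose block contains $i$.

These $k_0+\kappa$ substitutions produce all guides and blank leaves. Each $p_g$ receives the marks of the cover vertices in $g$.

A singleton cherry needs one substitution, whether or not its mark is present at $p_g$. For an edge $g=\{i,j\}$ with $i<j$, four events suffice.

- Suppose $i$ is in the cover. On the edge to $g''$, delete the first two letters and create its mark $j$. If $j$ is in the cover, also erase the inherited mark $j$ there. Otherwise create mark $j$ on the edge to $g'$.
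- Suppose only $j$ is in the cover. Create the required mark $i$ on each cherry edge. On the edge to $g''$, delete a pair $01$ just before the first padding mark.

The cherries therefore contribute $k_1$ events. $\square$

### 4.3. Histories with few events

For $1\le b\le D+1$, the $b$-th **truncated instance** keeps only the part of each leaf sequence before its $b$-th padding mark. These sequences have length $O(m^4)$.

For $i\in I_s$, define a path $W_{s,i}$. It starts at $d_s$, passes through $s^+$ and $s$, and takes the child edge that does not lead toward a cherry whose block contains $i$. It ends at the blank leaf or the first guide on that side, and this leaf has no mark $i$.

Each such path has at most four edges and avoids the cherries. For fixed $i$, the paths are edge-disjoint. Every edge lies on the paths of at most two forks.

**Lemma 9 (Event count and witnesses).** Suppose a history produces a truncated instance with $k\le D$ events. Then $k\ge k^\star$.

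Moreover, each pair $(s,i)$ with $i\in I_s$ has a **witness**: an event on $W_{s,i}$ affecting the residue that forms mark $i$ of $d_s$. The $k_0$ witnesses are distinct, and at most $k-k_0$ of them are insertions or deletions.

**Proof.** For $0\le i\le m$, choose a root residue with letter $0$, at a position in $[10Di+3D,\,10Di+7D]$, that is affected by no event. Such a **separator** exists because there are more than $D$ candidates. Its position changes by at most $D$ anywhere in the tree. Its position in every leaf is odd, since zeros occur only at odd positions there.

Let **window $i$** run from separator $i-1$ up to, but excluding, separator $i$. This is defined throughout the history. In each leaf, window $i$ has even length, and its only possible letter $2$ is mark $i$.

*Witnesses.* The residue forming mark $i$ of $d_s$ is not a $2$ at the other end of $W_{s,i}$. It therefore has an event on that path; choose one as the witness. Different witnesses lie in different windows or on edge-disjoint paths.

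If a witness is an insertion or deletion, parity forces a second insertion or deletion in window $i$ on $W_{s,i}$. These second events are distinct and are not witnesses. There are at most $k-k_0$ of them.

*Events outside the cherries.* Call $i$ **active** if the sequence at $p_g$ has a $2$ in window $i$ for some block $g\ni i$. Let $s_1,\ldots,s_l$ be the forks above this $p_g$, from top to bottom. Replace their $l$ paths $W_{s_a,i}$ by the following $l+1$ paths:

- from $d_{s_1}$ to $r$;
- from $d_{s_{a+1}}$ to the far end of $W_{s_a,i}$, for $1\le a<l$;
- from $p_g$ to the far end of $W_{s_l,i}$.

They avoid the cherries and are edge-disjoint from one another and from the paths $W_{s,i}$ of other colors. Each has a $2$ in window $i$ at exactly one end, so it contains an event in that window. Thus at least $k_0+\#\{\text{active vertices}\}$ events lie outside the cherries.

*Events on a cherry.* A singleton cherry needs at least one event. For $g=\{i,j\}$ with $i<j$, read the history along the path from $g'$ to $g''$ as an edit script. Say that a mark is **kept** if its two copies are the same residue and that residue has no event on this path.

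A mark that is not kept requires two events in its window, one destroying a $2$ and one creating a $2$. If mark $i$ is kept, its two positions force two length changes to its left. If mark $j$ is kept, the two sequence lengths force two length changes to its right. In every case, at least two events lie on each side of separator $i$.

Suppose neither mark is kept and there are exactly four events. Each of the two windows then has one destruction, changing its length by $0$ or $-1$, and one creation, changing it by $0$ or $1$. The net change is even, so it is zero. This contradicts the different lengths at $g'$ and $g''$.

A kept mark makes its vertex active. Hence the cherry has at least four events, and at least five if neither endpoint is active. Altogether,

$$
k\ge k_0+k_1+\#\{\text{active vertices}\}+\#\{\text{edges with no active endpoint}\}.
$$

The active vertices, together with one endpoint of each remaining edge, form a cover. Therefore $k\ge k^\star$. $\square$

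The lemma also controls the full instance. In a history with at most $D$ events, one of the first $D+1$ padding marks of $z_r$ is affected by no event. It moves by at most $D$ positions, so it becomes the corresponding padding mark in every leaf. The events to its left produce a truncated instance. Since $k^\star\le D$, Lemmas 8 and 9 show that

$$
\text{the optimal tree alignment cost is }k^\star. \tag{11}
$$

### 4.4. From event counts to likelihood

Put $\Phi=\sum_s|I_s|\ln|I_s|$, and let $t^\circ$ give every edge length $1/M$.

**Lemma 10 (Likelihood estimate).** For a constant $C_1$ independent of $A$,

$$
\bigl|F(t^\circ)-k^\star\ln M\bigr|\le C_1m\ln m,\qquad
\bigl|F^\star-(k^\star\ln M-\Phi)\bigr|\le C_1m\ln m.
$$

**Proof.** *Upper bounds.* Let $k_e$ count the events of Lemma 8 on edge $e$. They affect distinct residues and may occur in any order. Integrating over their times gives

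$$
e^{-F(t)}\ge\prod_e(t_e/\Gamma)^{k_e}e^{-\Lambda(M+1)t_e}.
$$

At $t^\circ$, the loss is at most $k^\star\ln M+O(m\ln m)$. At $t_e=k_e/M$, it is at most $k^\star\ln M-\sum_ek_e\ln k_e+O(k^\star)$. Each fork has $|I_s|$ events on three edges of its own. Convexity gives $\sum_ek_e\ln k_e\ge\Phi-k_0\ln3$, which proves both upper bounds.

*Splitting a history.* Both upper bounds are below $m^{3/2}$. For the lower bounds, it therefore suffices to consider $t$ with $F(t)\le m^{3/2}$. Lemma 5 gives $a_u\ge M/2$ for every $u$, and hence $\sum_et_e\le1$. It also bounds the posterior expected number of events by $D/2$. Histories with at most $D$ events thus carry at least half the likelihood.

Split such a history at an unaffected padding mark, as above. The parts to its left and right evolve as independent TKF91 processes. Consequently,

$$
e^{-F(t)}\le2\sum_{b=1}^{D+1}\Pi_b\Pi'_b. \tag{12}
$$

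Here $\Pi_b$ is the probability of producing the $b$-th truncated instance with at most $D$ events. The factor $\Pi'_b$ is the probability that the suffix after that mark is reproduced at every leaf.

This suffix has length at least $M/2$. Apply Lemma 5 to the instance consisting of its copies, whose loss is $F'=-\ln\Pi'_b$. Either $F'\ge cM$, or all posterior mean lengths are at least $M/4$ and $F'\ge cM\sum_et_e$. Since $\sum_et_e\le1$, both cases give

$$
\Pi'_b\le\exp\Bigl(-cM\sum_et_e\Bigr). \tag{13}
$$

*Counting truncated histories.* Consider a history counted by $\Pi_b$, with $k$ events. Describe it as follows.

For each pair $(s,i)$, record whether its witness is a substitution. If so, record its edge on $W_{s,i}$ and the new letter. This takes a constant number of choices per pair.

List every other event by its edge, its position in the current sequence, and its operation. By Lemma 9, there are at most $2(k-k_0)$ such events. Each has $O(m\cdot m^4)\le m^6$ choices. The number of descriptions is therefore at most

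$$
C^{k_0}m^{12(k-k_0)}. \tag{14}
$$

A description and the event times determine the history. Indeed, the listed events include all insertions and deletions, so they determine the identity and position of every residue throughout the tree. This identifies the residue forming mark $i$ of $d_s$, and hence locates each substitution witness.

The density of a history is at most $\Gamma^k$. A description with $k_e$ events on edge $e$ thus contributes at most $\Gamma^k\prod_et_e^{k_e}$ to $\Pi_b$. At $t^\circ$, this equals $(\Gamma/M)^k$. For general $t$, include the factor (13) and maximize over each length:

$$
\Gamma^k\prod_et_e^{k_e}e^{-cMt_e}\le(C/M)^k\prod_ek_e^{k_e}.
$$

Split $k_e$ into the witnesses of at most two forks and the nonwitness events. The part belonging to $s$ is at most $|I_s|$, and these parts sum to $|I_s|$ over all edges. The nonwitness parts are at most $D$ and sum to $k-k_0$. The inequality $(x+y+z)^{x+y+z}\le3^{x+y+z}x^xy^yz^z$ gives

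$$
\prod_ek_e^{k_e}\le3^ke^\Phi D^{k-k_0}.
$$

Combining these bounds with (12), (14), and Lemma 9 yields

$$
e^{-F(t)}\le2(D+1)\,e^\Phi\sum_{k\ge k^\star}(C/M)^k\,m^{14(k-k_0)}.
$$

At $t^\circ$, the same inequality holds without the factor $e^\Phi$. Since $A\ge15$, the series is at most twice its first term. Take logarithms and use $k^\star=O(m\ln m)$ and $k^\star-k_0=O(m)$. This proves both lower bounds. $\square$

### 4.5. The approximation gap

**Proof of Theorem 3.** Choose $A\ge\max\{15,4C_1/\gamma\}$. The instance has polynomial size. By Lemma 10, the two cases of (10) give values of $F(t^\circ)$ separated by at least $(\gamma/2)m\ln M$. The same holds for $F^\star$. The separating thresholds can be computed from the graph and $\kappa_0$.

Both losses are $O(m\ln m\cdot\ln M)$, so their relative gap is $\Omega(1/\ln n)$. By (11), tree alignment has a gap of $\gamma m$ at cost $O(m\ln m)$, which gives the same ratio. The additive gap in the loss is a positive power of $N$. This proves the statement about the likelihood.

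Removing the upper bound on branch lengths does not change $F^\star$ on these instances. If some $t_e>1$, then some leaf is at time distance greater than one from $r$. Condition on the times and positions of the insertions and deletions along that path. The final letters are independent, and each takes a prescribed value with probability at most $1-c$. Hence $F(t)\ge c(M-2)>m^{3/2}$.

Finally, suppose a scheme ran in time $N^{2^{o(1/\varepsilon)}}$. At $\varepsilon=c/\ln n$, it would decide (10) in time $2^{m^{o(1)}}$. Because (10) is NP-hard, this contradicts ETH. $\square$

## 5. Discussion

Under (1), the conditional loss of statistical alignment can be approximated in time $N^{2^{O(1/\varepsilon)}}$, and ETH rules out $N^{2^{o(1/\varepsilon)}}$. The scheme is not practical. Theorem 3 indicates that substantially faster guarantees will need assumptions on the data.

Our results leave three cases open. First, Theorem 1 needs a bounded ratio between the supplied lengths. With arbitrary ratios, a binary tree can imitate a star, and very short branches then give the median string problem. We know of no PTAS for that problem. Fitting avoids the difficulty because the algorithm may lengthen a few edges.

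Second, both algorithms use the upper bound on branch lengths. Lemma 5 relies on the expected sequence length shrinking by less than a factor of two along an edge. We have not proved a PTAS for unbounded branches, although the hardness result covers them. Third, the algorithms apply to binary alphabets, while the reduction uses three letters.

## AI-use disclosure

The arguments and text of this paper were produced by Claude, an AI system.

## Appendix A. Evaluating a component

Consider a component with at most $2^h$ vertices, height at most $h$, positive branch lengths, and bit length $B$. We show that its loss can be computed to additive error $2^{-b}$ in time $B^{O(2^h)}\operatorname{poly}(b)$. The recursion is the standard multiple hidden Markov model [2, 3, 5]. Only the precision needs checking.

We use the transition formula of [1]. For an edge of length $\tau$, put

$$
p_1=e^{-\mu\tau},\qquad
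p_2=\frac{\lambda(1-e^{(\lambda-\mu)\tau})}{\mu-\lambda e^{(\lambda-\mu)\tau}},\qquad
p_3=1-\frac{\mu p_2}{\lambda(1-p_1)}.
$$

A **run** consists of $j\ge0$ new letters with probability $(1-p_2)p_2^j$. The child sequence starts with a run. Each parent residue then acts independently. With probability $p_1$, it survives, undergoes substitution for time $\tau$, and is followed by a run. If it does not survive, it leaves one new letter followed by a run with probability $p_3$, and otherwise leaves nothing. New letters have law $\lambda_a/\lambda$.

Thus each edge is a transducer with a constant number of states. Feed every emitted letter at once to the transducers on the child edges. The result is a Markov chain with $2^{O(2^h)}$ states that reads the upper sequence and writes all lower sequences from left to right. A forward recursion records the number of steps, the state, the input position, and the matched prefix length at each lower leaf.

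The required probability is at least $2^{-\operatorname{poly}(B)}$. To see this, keep every internal sequence equal to the upper sequence, and perform a fixed edit script of at most $2B$ events on each lower pendant edge. It therefore suffices to achieve absolute error $2^{-b-\operatorname{poly}(B)}$.

The Yule comparison in Lemma 4, applied for time at most $h$, shows that some sequence exceeds length $2^{O(h)}\operatorname{poly}(B,b)$ with probability below this error. We may stop the chain after $2^{O(h)}\operatorname{poly}(B,b)$ steps.

The denominators above are at least $2^{-O(B)}$. All transition probabilities can therefore be computed to any requested precision in polynomial time. Their errors accumulate additively over the steps, so polynomially many bits suffice. Taking the logarithm and adding the error bound gives a rational upper estimate of the loss.

## Appendix B. Choosing the topology

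Let $F^\star_{\rm all}$ be the infimum of $F$ over all binary trees on the given leaves and all lengths in $[0,1]$.

**Corollary 11 (Topology search).** A deterministic polynomial-time algorithm returns a tree and branch lengths with loss at most $CF^\star_{\rm all}$.

**Proof.** If all sequences are equal, use zero lengths. Otherwise $F^\star_{\rm all}\ge c$. Form the complete directed graph on the leaves. Give arc $uv$ the weight $\min_\tau\varphi_\tau(z_u,z_v)$, where $\tau$ ranges over the multiples of $N^{-2}$ in $[0,1]$. Compute these weights to additive error $1/N$, and find a minimum arborescence rooted at $r$.

Replace each node of the arborescence by a binary tree of zero-length edges containing its named leaf. The result is a binary phylogeny whose loss equals the weight of the arborescence.

To bound this weight, take any tree and lengths with $F\le2F^\star_{\rm all}$. Apply Lemma 6 with $\alpha=1/3$, and set $y_v=z_v$ and $\tau_v=\beta_v=0$ at the leaves. For $e=uv$, the time $\tau=\tau_u+t_e/3+\tau_v$ is at most one. Equation (2) and Lemma 4(c) give

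$$
\varphi_\tau(y_u,y_v)\le\beta_u+C\overline\varphi_e+\beta_v.
$$

These bounds sum to at most $CF$. Map each vertex $v$ to the leaf supplying $y_v$. The images of the tree edges then make every leaf reachable from $r$. By Lemma 4(d), rounding the times up adds $O(1)$ in total, as does the numerical error. Both are $O(F^\star_{\rm all})$. $\square$
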